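\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[a4paper,total={160mm,240mm}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The Structure of Projective Griesmer Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1981, Helleseth classified the binary codes that meet the Griesmer bound and have $d\le 2^{k-1}$. We extend this classification to every field $\F_q$, up to a finite list depending only on $q$. We prove that the points missed by a $[g_q(k,d),k,d]_q$ code with $d\le q^{k-1}$ form a disjoint union of scattered linear sets and one further set, which is of Belov type or belongs to the list. There is an absolute constant $c$ such that the further set is empty whenever $q^c|d$. Over a prime field, all such highly divisible codes are therefore Solomon--Stiffler codes, and we obtain a necessary and sufficient condition for their existence. We also describe projective codes whose length is close to the Griesmer bound. The proofs combine a clique theorem from spectral graph theory with a Fourier form of the Griesmer bound.
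\end{abstract}

\noindent\textbf{MSC 2020.} 94B05, 94B65; 51E22, 05C50\\
\noindent\textbf{Keywords.} Griesmer code, Minihyper, Linear set, Divisible code, Least eigenvalue.

\section{Introduction}

Let $q$ be a power of a prime $p$. By the theorem of Griesmer \cite{Gr} and of Solomon and Stiffler \cite{SS}, every $[n,k,d]_q$ code satisfies
\[
n\ge g_q(k,d):=\sum_{i=0}^{k-1}\left\lceil \frac{d}{q^i}\right\rceil ,
\]
and a code for which equality holds is a \textit{Griesmer code}. The divisibility of these codes is now well understood. Ward \cite{W98} settled the prime case and made a conjecture for general $q$ \cite{W01}. Deng, Huang and Xiang \cite{DHX} proved weaker forms of it, and the conjecture was recently proved by Deng and Zhang \cite{DZ} and by Zhang \cite{Zh}. Divisibility has served mainly as a tool for two older questions: for which parameters do Griesmer codes exist, and what do they look like?

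We study these questions in the classical range $d\le q^{k-1}$, which is the range where Griesmer codes are projective. Such a code is described by the set $M$ of points of $\PG(k-1,q)$ that do not occur among the columns of a generator matrix. Let $\delta(M)$ be the largest number of points of $M$ outside a hyperplane, so that $d=q^{k-1}-\delta(M)$. The code meets the Griesmer bound exactly when
\begin{equation}\label{eq:mini}
|M|=\sum_{i\ge0}\left\lfloor \frac{\delta(M)}{q^i}\right\rfloor .
\end{equation}
We call any point set satisfying \eqref{eq:mini} a \textit{Griesmer minihyper}. This property does not depend on the ambient space. The classification of these sets is the subject of Hamada's program; see the surveys \cite{Ha,St}.

Suppose that $M_0,\ldots,M_h$ are pairwise disjoint Griesmer minihypers and that the numbers $\delta(M_i)$ add without carries in base $q$. Then their union is again a Griesmer minihyper, which we call a \textit{carry-free union}. There are two standard families of building blocks.

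\begin{example}
Let $\F_{q_0}\subseteq\F_q$ and let $H$ be an $\F_{q_0}$-subspace of $\F_q^k$. The points spanned by the nonzero vectors of $H$ form a \textit{linear set}. It is \textit{scattered} if each of its points meets $H$ in exactly $q_0$ vectors. A scattered linear set with $|H|\ge q$ is a Griesmer minihyper, and we only use scattered linear sets of this size. Subspaces ($q_0=q$) and Baer subgeometries are examples. Carry-free unions of subspaces give the \textit{Solomon--Stiffler codes} \cite{SS}.
\end{example}

\begin{example}
Let $U$ be a subspace of vector dimension $j\ge3$. A \textit{frame} of $U$ consists of $j+1$ points, any $j$ of which span $U$. A \textit{Belov set} (cf.\ \cite{BLS}) is obtained from $U$ by deleting a basis, by deleting a frame, or by deleting a frame and adding one point outside $U$. These are Griesmer minihypers, with $\delta=q^{j-1}-1$, $q^{j-1}-2$ and $q^{j-1}-1$ respectively.
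\end{example}

Over $\F_2$ there is nothing else.

\begin{theorem}[Helleseth \cite{He}]\label{thm:hell}
Every binary Griesmer code with $d\le2^{k-1}$ is of Solomon--Stiffler type or of Belov type.
\end{theorem}

For $q>2$ there are many other examples, such as the complements of ovoids, unitals and normal rational curves. Write $s_q(N)$ for the sum of the base-$q$ digits of $N$. Hamada, Helleseth and Maekawa \cite{HH,HM} showed that $M$ is a union of subspaces when $s_q(\delta(M))$ is at most about $\sqrt q$. Ferret and Storme \cite{FS} reached about $2\sqrt q$, where Baer subgeometries appear. The other general results known to us also require a small digit sum or a special pattern of digits; see \cite{GS,St}. Our main theorem has no hypothesis on $q$, $k$ or the digits.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Every Griesmer minihyper $M$ over $\F_q$ is a carry-free union of scattered linear sets and one Griesmer minihyper $M_0$, where either
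\begin{enumerate}
\item[(i)] $|M_0|\le q^{q^c}$, and $M$ differs in at most $q^c$ points from a union of linear sets; or
\item[(ii)] $M_0$ is a Belov set.
\end{enumerate}
\end{theorem}

For each $q$, there are only finitely many sets $M_0$ in (i) up to projective equivalence. Since every carry-free union is a Griesmer minihyper, Theorem \ref{thm:main} classifies the projective Griesmer codes over $\F_q$, in all dimensions, in terms of a finite list. We do not determine the list. It plays no role when $d$ is divisible by a fixed power of $q$.

\begin{theorem}\label{thm:div}
There is an absolute constant $c$ such that every Griesmer minihyper $M$ with $q^c|\delta(M)$ is a carry-free union of scattered linear sets.
\end{theorem}

The first step of the proof does not need equality in the Griesmer bound.

\begin{theorem}\label{thm:stab}
There is an absolute constant $c$ with the following property. Let $C$ be a projective $[g_q(k,d)+\Delta,k,d]_q$ code, and put $B=(q(k+\Delta))^c$. Then the set of points missed by $C$ differs in at most $B$ points from a union of at most $B$ linear sets.
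\end{theorem}

These results have the following consequences for the existence question.

\begin{corollary}\label{cor:exist}
There is an absolute constant $c$ such that the following statements hold for $k\ge2$.
\begin{enumerate}
\item Let $p$ be a prime, $d\le p^{k-1}$ and $p^c|d$. Write $p^{k-1}-d=\sum_{i=1}^hp^{k_i-1}$, where $k_1\ge\cdots\ge k_h$ and no value occurs $p$ or more times. A $[g_p(k,d),k,d]_p$ code exists if and only if $h\le1$ or $k_1+k_2\le k$, and every such code is a Solomon--Stiffler code.
\item The number of $d\le q^{k-1}$ for which a $[g_q(k,d),k,d]_q$ code exists lies between $q^{\lfloor k/2\rfloor}$ and $(qk)^cq^{k/2}$.
\end{enumerate}
\end{corollary}

Section \ref{sec:prelim} translates the problem into one about positive definite functions. In Section \ref{sec:spectral} we prove Theorem \ref{thm:stab}, using a clique theorem of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. Section \ref{sec:boot} uses equality in the Griesmer bound to remove the dependence of the error on $k$. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:div} and Corollary \ref{cor:exist} in Section \ref{sec:div}.

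\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant Functions}

Let $V=\F_q^k$, let $V^*$ be its dual, and fix a nontrivial additive character $\chi$ of $\F_q$. A \textit{subspace} is an $\F_q$-subspace, and a \textit{subgroup} is an additive subgroup. Logarithms are to base $q$. A function $f:V\to\mathbb Z$ is \textit{invariant} if $f(\alpha v)=f(v)$ for all $\alpha\in\F_q^\times$. Put $f(X)=\sum_{v\in X}f(v)$ and $\|f\|_1=\sum_v|f(v)|$. For invariant $f$ and $u\in V^*$,
\begin{equation}\label{eq:fourier}
\hat f(u):=\sum_{v}f(v)\chi(u(v))=f(V)-q\,\wt_f(u),
\end{equation}
where $\wt_f(u)$ is the sum of $f(v)$ over the points $\langle v\rangle$ with $u(v)\ne0$. In particular $\hat f$ is integer valued. We write $\E$ for the mean over $V^*$, and $\phi_+$, $\phi_-$ for the positive and negative parts of a real function $\phi$.

For a subgroup $H$, let $H^\perp$ be the set of $u$ such that $\chi\circ u$ is trivial on $H$. Then $\widehat{\one_H}=|H|\one_{H^\perp}$. We use the following facts about a subspace $Z$ without further comment.
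\begin{itemize}
\item The function $v+Z\mapsto f(v+Z)$ on $V/Z$ has Fourier transform $\hat f|_{Z^\perp}$. In particular, $f(Z)$ is the mean of $\hat f$ over $Z^\perp$.
\item The Fourier transform of $f|_Z$ at $w\in Z^*$ is the mean of $\hat f$ over the extensions of $w$ to $V$.
\item In each coset of $Z^\perp$, the density of $H^\perp$ is at most $|H\cap Z|/|H|$.
\end{itemize}

\subsection{A Fourier Form of the Griesmer Bound}

The next lemma restates the arguments with residual and shortened codes (see \cite[Section 3]{DHX}) for functions that may take negative values.

\begin{lemma}\label{lem:gries}
Let $f$ be invariant with $\hat f\ge0$. Then $f(0)\ge s_q(f(V))$. If equality holds, then $f\ge0$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being clear. Put $N=f(V)$ and $m=\min\hat f$. Subtracting $m$ from $f(0)$ subtracts $m$ from $\hat f$, and $s_q(N)\le s_q(N-m)+m$. So we may assume that $m=0$. If $N=0$, then $f(0)=\E\hat f\ge0$. Otherwise $\hat f(u)=0$ for some $u\ne0$. The restriction of $f$ to $\ker u$ has a nonnegative Fourier transform and has sum $N/q$. Hence $f(0)\ge s_q(N/q)=s_q(N)$.

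For $v\ne0$, the inequality applied on $V/\langle v\rangle$ gives $f(0)+(q-1)f(v)\ge s_q(N)$. This proves the last assertion.
\end{proof}

We call $f$ a \textit{Griesmer function} if equality holds in Lemma \ref{lem:gries}. To a point set $M$ with $\delta=\delta(M)$ we attach the function $F$ which is the indicator of $M$ on nonzero vectors and has $F(0)=q\delta-(q-1)|M|$. Then $F(V)=q\delta$ and $\hat F\ge0$. Since $(q-1)\sum_i\lfloor\delta/q^i\rfloor=q\delta-s_q(\delta)$, the set $M$ is a Griesmer minihyper if and only if $F$ is a Griesmer function. More generally, if $M$ is the set of points missed by a projective code of length $g_q(k,d)+\Delta$, then
\begin{equation}\label{eq:defect}
F(0)=s_q(\delta)+(q-1)\Delta .
\end{equation}

Conversely, let $f$ be a Griesmer function with values $0,1$ off the origin and with $f(V)=q\delta'$, $\delta'\in\mathbb Z$. Its point set $M$ has $\delta(M)\le\delta'$ and $|M|=\sum_i\lfloor\delta'/q^i\rfloor$. Lemma \ref{lem:gries} gives $|M|\le\sum_i\lfloor\delta(M)/q^i\rfloor$. So $\delta(M)=\delta'$, and $f$ is the function attached to $M$. Finally, a sum of Griesmer functions $f_i$ is a Griesmer function if and only if the numbers $f_i(V)$ add without carries.

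\begin{lemma}\label{lem:orbit}
Let $H\ne0$ be a subgroup with $q^l\le|H|<q^{l+1}$, and let $\mathcal O=\{\alpha H:\alpha\in\F_q^\times\}$. Then $s_q(|\mathcal O||H|)=|\mathcal O|$, and the digit of $|\mathcal O||H|$ at $q^l$ is nonzero. In particular $\sum_{H'\in\mathcal O}\one_{H'}$ is a Griesmer function.
\end{lemma}

\begin{proof}
The set $\{\alpha:\alpha H\subseteq H\}$ is a subfield $\F_{q_0}$. Write $q=q_0^h$ and $|H|=q^lq_0^a$ with $0\le a<h$. Then $|\mathcal O|=\sum_{i<h}q_0^i$, and $|\mathcal O||H|=q^l\sum_{a\le i<h}q_0^i+q^{l+1}\sum_{i<a}q_0^i$.
\end{proof}

If the members of $\mathcal O$ meet pairwise in $0$, then the linear set of $H$ is scattered over this subfield $\F_{q_0}$.

\subsection{Results Used Without Proof}

\begin{theorem}[Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}]\label{thm:clique}
There are absolute constants $\gamma>0$ and $d_0$ such that every graph with average degree $\bar d\ge d_0$ and least eigenvalue at least $-\bar d^{\,\gamma}$ has a clique on at least $\bar d^{\,1/2}$ vertices.
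\end{theorem}

They obtain a clique of size $\bar d^{\,1-O(\gamma)}$, of which Theorem \ref{thm:clique} is a weak form. We also use the sphere-packing bound and three classical facts.
\begin{itemize}
\item A polynomial of degree at most $e(q-1)$ that is nonzero at some point of an affine space over $\F_q$ is nonzero on a proportion at least $q^{-e}$ of it. This is the minimum distance of generalized Reed--Muller codes.
\item The least length $n_q(k,d)$ of a code of dimension $k$ and minimum distance at least $d$ satisfies $n_q(k,d)\ge d+n_q(k-1,\lceil d/q\rceil)$ \cite{SS}.
\item Let $k\ge k_1\ge k_2\ge\cdots\ge k_h$, with $h\ge2$ and no value occurring $q$ or more times. Subspaces of $\F_q^k$ of these dimensions that meet pairwise in $0$ exist if and only if $k_1+k_2\le k$ \cite{BLS,Hi}.
\end{itemize}

\section{The Spectral Proof of Theorem \ref{thm:stab}}\label{sec:spectral}

The following result is a polynomial version of the idempotent theorem \cite{GrS} for nearly positive definite functions. Related statements on finite groups appear in \cite{JMTZ,Be}. The first step of the proof follows Hoffman's method of quasi-cliques, as developed in \cite{KKY}.

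\begin{theorem}\label{thm:boolean}
There is an absolute constant $C$ with the following property. Let $s\ge2$ be an integer, and let $f$ be an invariant function with values $0,1$ off the origin such that $f(0)\le s$ and $\E\hat f_-\le s^{-C}$. Then there is an $\F_q^\times$-invariant set $\cH$ of nonzero subgroups with
\[
\Big\|f-\sum_{H\in\cH}\one_H\Big\|_1\le s^C .
\]
\end{theorem}

\begin{proof}
Put $t=s+1$, $m=2t^2+1$, $L=t^{20}$ and $\eta=s^{-C}$. Let $A=\supp f\setminus\{0\}$, and let $\Gamma$ be the graph on $V$ in which $v$ and $v'$ are adjacent if $v-v'\in A$. For real $x$ we have
\[
\sum_{v,v'}f(v-v')x_vx_{v'}=\E\hat f|\hat x|^2\ge-\eta\|x\|_1^2 .
\]
So every induced subgraph of $\Gamma$ on at most $1/\eta$ vertices has least eigenvalue at least $-t$. We take $C$ so large that this applies to all subgraphs considered below.

\medskip
\noindent\textbf{The First Step.} We construct $\cH$. The following configuration does not occur in $\Gamma$:
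\begin{quote}
$(*)$ a vertex $v$ and disjoint $m$-sets $X,Y$ not containing $v$, such that every vertex of $X$ is adjacent to $v$ and to all of $Y$, while $v$ has no neighbor in $Y$.
\end{quote}
Indeed, give $v$ weight $m/t$, give $X$ weight $-1$ and give $Y$ weight $1$. The adjacency form is then at most $-2m^2/t$, which is less than $-t(m^2/t^2+2m)$.

Call a set $B$ with $|B|\ge L$ a \textit{block} if each $v\in B$ has fewer than $m$ non-neighbors in $B\setminus\{v\}$, and each $v\notin B$ has fewer than $m$ neighbors in $B$.

Every clique $Q$ with $|Q|\ge L$ lies in a block. To see this, let $B$ be the set of $v$ with fewer than $m$ non-neighbors in $Q\setminus\{v\}$. By $(*)$, a vertex outside $B$ has fewer than $m$ neighbors in $Q$. Any $m+1$ vertices of $B$ have at least $2m$ common neighbors in $Q$. If $v\in B$ had a set $Y$ of $m$ non-neighbors in $B\setminus\{v\}$, we could take $X$ among the common neighbors of $Y\cup\{v\}$ and obtain $(*)$. If $v\notin B$ had a set $X$ of $m$ neighbors in $B$, we could take $Y$ among the common neighbors of $X$ in $Q$ and obtain $(*)$. So $B$ is a block.

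If two blocks share at least $2m$ vertices, then every vertex of either has at least $m$ neighbors in the other, so they are equal. Moreover, a vertex $v$ lies in at most $t^2$ blocks. Otherwise, take $t^2+1$ blocks through $v$. In each of them in turn, choose a neighbor of $v$ that lies in none of the other chosen blocks and is not adjacent to the vertices chosen earlier. Fewer than $L$ vertices are excluded at each step. We obtain an induced star with least eigenvalue $-\sqrt{t^2+1}$, a contradiction.

Let $\cH$ be the set of blocks through $0$, and let $B\in\cH$. The translates $B-v$ with $v\in B$ belong to $\cH$. Hence the group $H$ of translations fixing $B$ has order at least $L/t^2\ge2m$. All these translates contain $H$, so they coincide, and $B=H$. Thus $\cH$ is an invariant set of at most $t^2$ subgroups, and the blocks are their cosets.

\medskip
\noindent\textbf{The Second Step.} Let $S=A\setminus\bigcup_{H\in\cH}H$ and $a=|S|$. Each $H\in\cH$ has at most $m$ elements outside $A$, and two members of $\cH$ share fewer than $2m$ elements. Therefore
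\begin{equation}\label{eq:kappa}
\Big\|f-\sum_{H\in\cH}\one_H-\one_S\Big\|_1\le t+t^2+mt^2+2mt^4\le\kappa:=t^8 .
\end{equation}
It remains to bound $a$ by a fixed power of $t$, so assume that $a\ge t^{30}$. We first show that $\Gamma$ is dense on $S$.

Put $\phi=\widehat{\one_S}$ and $\Omega=\bigcup_{H\in\cH}H^\perp$. Then $\E\phi=0$, $\E\phi^2=a$ and $|\phi|\le a$. By \eqref{eq:kappa},
\[
\phi_-\le\kappa+\hat f_-+\sum_{H\in\cH}|H|\one_{H^\perp}.
\]
Hence $\E\phi_+=\E\phi_-\le2\kappa$, and outside $\Omega$ we have $\phi_-^2\le4\kappa^2+2a\hat f_-$. Every coset of $H\in\cH$ contains fewer than $m$ elements of $S$, so Parseval's identity on $V/H$ gives $\E\phi^2\one_{H^\perp}\le am/|H|$. It follows that
\[
\E\phi_-^2\le4\kappa^2+2a\eta+\frac{amt^2}{L}\le\frac{a}{100\kappa}.
\]
By the Cauchy--Schwarz inequality, $\E\phi_+^3\ge(\E\phi_+^2)^2/\E\phi_+\ge a^2/(8\kappa)$. Also $\E\phi_-^3\le a^2/(100\kappa)$. So the number of pairs $(v,v')\in S^2$ with $v-v'\in S$, which equals $\E\phi^3$, is at least $a^2/(10\kappa)$.

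\medskip
\noindent\textbf{The Third Step.} Let $n$ be a large fixed power of $t$, and choose $n$ elements of $S$ independently and uniformly. With probability at least $1/(20\kappa)$, a proportion at least $1/(20\kappa)$ of the pairs are adjacent. The probability that two of the elements coincide or lie in a common block is at most $n^2(mt^2+1)/a$. If $a>20\kappa n^2(mt^2+1)$, we thus find an induced subgraph on $n$ vertices with average degree at least $(n-1)/(20\kappa)$, no two vertices of which lie in a common block. Its least eigenvalue is at least $-t$. For $n$ large enough, Theorem \ref{thm:clique} gives a clique of size $L$ in it. This clique lies in a block, a contradiction. Hence $a\le t^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By \eqref{eq:defect}, Theorem \ref{thm:boolean} applies to $F$ with $s=q(k+\Delta)$. Outside the support of $F-\sum_{H}\one_H$, a point belongs to $M$ if and only if it belongs to the linear set of some $H\in\cH$. Evaluation at $0$ gives $|\cH|\le s+s^C$.
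\end{proof}

\section{Removing the Dependence on the Dimension}\label{sec:boot}

From now on, $M$ is a Griesmer minihyper, $F$ is its function and $N=F(V)$. Thus $q|N$ and $F(0)=s_q(N)$. Let $c_0$ be a large absolute constant. The implied constants in this section are absolute and independent of $c_0$.

\subsection{A Minimal Decomposition}

Consider the ways of writing
\begin{equation}\label{eq:dec}
F=R+\sum_{H\in\cH}\one_H,\qquad\|R\|_1\le\rho,
\end{equation}
where $\cH$ is a list of nonzero subgroups made up of full $\F_q^\times$-orbits, and $\rho\ge q^{c_0}$ is a power of $q$. Fix one with $\rho$ minimal. Since $F\le1$ off the origin,
\begin{equation}\label{eq:meet}
|H\cap H'|\le\rho+1\le2\rho\quad\text{for any two different entries $H,H'$ of $\cH$.}
\end{equation}
For $T\ge1$, put
\[
f_T=R+\sum_{|H|\le T}\one_H,\qquad N_T=f_T(V),\qquad\omega(T)=\sum_{|H|>T}\frac1{|H|},
\]
where $H$ runs over $\cH$. Let $n(T)$ and $b(T)$ be the numbers of entries with $|H|\le T$ and with $|H|>T$. From $\hat F\ge0$ and $\hat R\ge-\rho$ we obtain three facts:
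\begin{equation}\label{eq:signs}
\begin{aligned}
&\hat f_T\ge-\rho\ \text{ everywhere};\\
&\hat f_T(u)\ge0\ \text{ unless $u\in H^\perp$ for some $H$ with $|H|>T$};\\
&\hat f_T(u)>0\ \text{ if $u\in H^\perp$ for some $H$ with $\rho<|H|\le T$}.
\end{aligned}
\end{equation}
Digit sums are subadditive, so Lemma \ref{lem:orbit} gives
\begin{equation}\label{eq:upper}
f_T(0)=s_q(N)-b(T)\le s_q(N_T)\quad\text{whenever }N_T\ge0 .
\end{equation}

If $N_\rho\ge0$, define $\lambda$ by $q^\lambda=\rho$. If $N_\rho<0$, then some entry has size greater than $\rho$. In that case let $j$ be such that the least such size lies in $[q^j,q^{j+1})$, and put $\lambda=j+1$. In both cases $q^\lambda\ge\rho$, and $N_T\ge0$ for all $T\ge q^\lambda$, because $N_\rho\ge-\rho$.

\begin{lemma}\label{lem:count}
The following statements hold.
\begin{enumerate}
\item If $T\ge q^\lambda$, then $n(T)=O(\rho+q\log T)$ and $\omega(T)=O((\rho+q\log T)/T)$.
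\item If $T\ge q^{3\lambda}$, then $\E(\hat f_T)_-\le T^{-1/4}$ and $0\le f_T(0)=O(q\log T)$.
\item Let $l_0\ge3\lambda$ and $1\le g\le l_0$ be integers. There is an integer $l\in[l_0,2l_0]$ such that only $O(qg)$ entries of $\cH$ have size in $(q^l,q^{l+g}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:upper},
\[
n(T)=f_T(0)-R(0)\le\rho+q\big(1+\log(\rho+Tn(T))\big).
\]
This gives the bound on $n(T)$, and $\omega(T)\le\sum_{i\ge0}n(2^{i+1}T)/(2^iT)$ gives the bound on $\omega(T)$.

For $T\ge q^{3\lambda}\ge\rho^3$, \eqref{eq:signs} yields $\E(\hat f_T)_-\le\rho\,\omega(T)\le T^{-1/4}$. So the integer $f_T(0)=\E\hat f_T$ is nonnegative. Its upper bound follows from \eqref{eq:upper} and the first part.

The number of entries with size in $(q^{l_0},q^{2l_0}]$ is $f_{q^{2l_0}}(0)-f_{q^{l_0}}(0)=O(ql_0)$. The third part now follows from the pigeonhole principle.
\end{proof}

\subsection{Nonnegativity of a Truncation}

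We wish to apply Theorem \ref{thm:boolean} to some $f_T$, for which we need $f_T\ge0$. This would follow from Lemma \ref{lem:gries} and a random projection if there were a gap among the sizes of the subgroups above $T$. There need not be such a gap. We create one by passing to a quotient in which the subgroups in a range of sizes become redundant.

\begin{lemma}\label{lem:nonneg}
There is an integer $l$ with $3\lambda\le l=O(q^2\lambda^2)$ such that $f_{q^l}\ge0$.
\end{lemma}

\begin{proof}
Put $D=q^\lambda$ and $g=5\lambda$. For a given $l$, call the entries with size in $(q^l,q^{l+g}]$ the \textit{window}. If the window for $l=3\lambda$ is empty, take $l=3\lambda$. Otherwise, choose $H_0\in\cH$ with $D^3<|H_0|\le D^8$ and an $\F_p$-basis $B$ of $H_0$, so that $|B|\le8q\lambda$. Apply Lemma \ref{lem:count}(3) with $l_0$ a large constant multiple of $q^2\lambda^2$. We obtain $l$ such that the window has $m$ entries with $m|B|+1\le l/4$.

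In both cases $l\le D$, as $\lambda\ge c_0$. Put $f=f_{q^l}$. By Lemma \ref{lem:count}(1),
\begin{equation}\label{eq:sizes}
|\supp f|\le\tfrac12D^2q^l,\qquad n(q^{2l})\le D^2,\qquad q\,\omega(T)\le D^2/T\quad(q^l\le T\le q^{3l}).
\end{equation}

Fix $v\ne0$. We claim that there is a subspace $Z\ni v$ with the following properties:
\begin{enumerate}
\item[(a)] $Z\cap\supp f\subseteq\langle v\rangle$;
\item[(b)] the density of $\{u:\hat f(u)<0\}$ in $Z^\perp$ is at most $2D^2q^{-l-g}$.
\end{enumerate}
In the first case take $Z=\langle v\rangle$. The density in (b) is at most $q\,\omega(q^{l+g})$, as required.

In the second case, choose independent uniform elements $h_{H,\beta}\in H$ for $H$ in the window and $\beta\in B$. Let $Z$ be spanned by $v$ and the vectors $h_{H,\beta}-\beta$, so that $|Z|\le q^{l/4}$. Consider a linear combination of these generators in which some $h_{H,\beta}-\beta$ has a coefficient $\alpha\ne0$. It lies in $\supp R$ with probability at most $\rho q^{-l}$. As $\alpha H$ belongs to the window, \eqref{eq:meet} shows that it lies in a given entry outside the window with probability at most $2\rho q^{-l}$. There are at most $q^{l/4}$ combinations. So we can choose $Z$ such that its intersections with $\supp R$, and with all entries outside the window of size at most $q^{2l}$, lie in $\langle v\rangle$. This gives (a).

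Suppose that $u\in Z^\perp\cap H^\perp$ for some $H$ in the window. Then $\chi(u(\beta))=\chi(u(h_{H,\beta}))=1$ for all $\beta\in B$. Hence $u\in H_0^\perp$, and $\hat f(u)>0$ by \eqref{eq:signs}. So only entries above the window contribute to (b), and the density there is at most $q\,\omega(q^{l+g})+q^{l/4}\omega(q^{2l})$. The claim follows from \eqref{eq:sizes}.

Now let $Y\supseteq Z$ be the kernel of a uniformly random linear map $V/Z\to\F_q^{\,l+2\lambda}$. The probability that $Y$ contains an element of $\supp f\setminus Z$ is at most $1/2$. Each nonzero functional on the target pulls back to a uniform element of $Z^\perp$, and $\hat f(0)=N_{q^l}\ge0$. So the probability that $\hat f$ is negative somewhere on $Y^\perp$ is at most $2D^4q^{-g}<1/2$. Choose $Y$ for which neither event occurs. Lemma \ref{lem:gries} on $V/Y$ and \eqref{eq:upper} give
\[
f(0)+(q-1)f(v)=f(Y)\ge s_q(N_{q^l})\ge f(0).
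\]
Thus $f(v)\ge0$. Also $f(0)\ge0$ by Lemma \ref{lem:count}(2).
\end{proof}

\begin{proposition}\label{prop:rho}
Either $\rho=q^{c_0}$ or $\rho\le(q\lambda)^{O(1)}$. If $N_\rho\ge0$, then $\rho=q^{c_0}$.
\end{proposition}

\begin{proof}
Take $l$ as in Lemma \ref{lem:nonneg}. Since $0\le f_{q^l}\le F$, the function $f_{q^l}$ has values $0,1$ off the origin. By Lemma \ref{lem:count}(2), it satisfies the hypotheses of Theorem \ref{thm:boolean} with $s=O(ql)$; here $q^{-l/4}\le s^{-C}$ because $l\ge3c_0$. Decompose $f_{q^l}$ by that theorem and add back the entries with $|H|>q^l$. This gives a decomposition \eqref{eq:dec} with $\|R\|_1\le(q\lambda)^{O(1)}$, and the first assertion follows from the minimality of $\rho$. If $N_\rho\ge0$, then $\rho=q^\lambda$ with $\lambda\ge c_0$, which excludes the second alternative.
\end{proof}

\section{The Proof of Theorem \ref{thm:main}}\label{sec:main}

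Let $c_1$ be an absolute constant that is large in terms of $c_0$. We treat the cases $\lambda\le q^{c_1}$ and $\lambda>q^{c_1}$ separately. In each case we write
\begin{equation}\label{eq:goal}
F=F_0+\sum_{H\in\cH'}\one_H,
\end{equation}
where $F_0$ is a Griesmer function and $\cH'$ is a union of orbits of subgroups of size at least $q$.

This suffices for the decomposition. Indeed, $F_0\ge0$ by Lemma \ref{lem:gries}, and $F\le1$ off the origin. So the summands have disjoint supports apart from $0$, and the orbits in $\cH'$ define scattered linear sets. Since $q|F_0(V)$, the function $F_0$ belongs to a Griesmer minihyper $M_0$. The union is carry-free because $F$ is a Griesmer function.

\subsection{The Bounded Case}\label{sec:bounded}

Suppose that $\lambda\le q^{c_1}$. By Proposition \ref{prop:rho} and Lemma \ref{lem:count}(1), there is a large absolute constant $c_2$ such that $\sigma=q^{c_2}$ exceeds $\lambda$, $\rho$ and $|\supp f_\rho|$. In particular, $M$ differs in at most $\sigma$ points from a union of linear sets.

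Apply Lemma \ref{lem:count}(3) with $l_0=\sigma^3$ and $g=5\sigma$. We obtain $l$ such that at most $\sigma^2$ entries have size in $(q^l,q^{l+g}]$; we again call them the window. Put $T=q^{l+g}$. By Lemma \ref{lem:count}(1), we have $n(q^{3l})\le\sigma^4$, and $\omega(T')\le\sigma^4/T'$ for $q^l\le T'\le q^{3l}$.

\begin{lemma}\label{lem:pos}
We have $\hat f_T\ge0$.
\end{lemma}

\begin{proof}
Suppose that $\hat f_T(u)<0$. Then $\hat f_\rho(u)<0$, and by \eqref{eq:signs} we have $u\notin H^\perp$ whenever $\rho<|H|\le T$. Let $S_0$ be the span of $\supp f_\rho$, so that $\dim S_0\le\sigma$. We shall find $u'\in u+S_0^\perp$ outside $H^\perp$ for every entry with $|H|>\rho$. Then $\hat F(u')=\hat f_\rho(u')=\hat f_\rho(u)<0$, a contradiction.

For each $H$ in the window, at least half of its elements $h$ satisfy $\chi(u(h))\ne1$. Choose $h_H$ uniformly among them, and let $S$ be spanned by $S_0$ and the $h_H$. Then $\dim S\le\sigma+\sigma^2\le l$. By \eqref{eq:meet}, a linear combination involving some $h_H$ lies in a given entry above the window with probability at most $4\rho q^{-l}$. As $l\ge\sigma^3$, we can choose $S$ such that $H\cap S\subseteq S_0$ whenever $T<|H|\le q^{3l}$.

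Let $\mathcal A=u+S^\perp$. No element of $\mathcal A$ lies in $H^\perp$ for an $H$ in the window. The sets $H^\perp$ with $|H|>T$ have total density in $\mathcal A$ at most
\begin{equation}\label{eq:dens}
q^\sigma\omega(T)+q^l\omega(q^{3l})<q^{-l-2\sigma}.
\end{equation}

It remains to avoid the entries with $\rho<|H|\le q^l$. Take a representative $H$ of such an orbit, and let $\F_{q_0}$ be as in the proof of Lemma \ref{lem:orbit}. Since $u\notin(\alpha H)^\perp$ for all $\alpha\ne0$, we have $u(H)=\F_q$. Choose an $\F_{q_0}$-subspace $H'\subseteq H$ that $u$ maps bijectively onto $\F_q$. Consider the polynomial $u'\mapsto\prod_hu'(h)$, where $h$ runs over representatives of $(H'\setminus\{0\})/\F_{q_0}^\times$. Its degree is the size of the orbit, and it is nonzero at $u$. Wherever it is nonzero, $u'$ is injective on $H'$, so $u'(H)=\F_q$ and $u'\notin(\alpha H)^\perp$ for all $\alpha\ne0$.

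Multiply these polynomials over all such orbits. Since $N_{q^l}<q^{l+\sigma}$, \eqref{eq:upper} shows that the product has degree at most
\[
n(q^l)\le s_q(N_{q^l})+\rho\le(q-1)(l+2\sigma).
\]
It is nonzero at $u$, and hence on a proportion at least $q^{-l-2\sigma}$ of $\mathcal A$. Comparing with \eqref{eq:dens}, we find the required $u'$.
\end{proof}

By Lemma \ref{lem:pos}, Lemma \ref{lem:gries} and \eqref{eq:upper}, $F_0=f_T$ is a Griesmer function. Hence \eqref{eq:goal} holds, and $|M_0|\le N_T\le\rho+\sigma^4T\le q^{q^c}$ for an absolute constant $c$. This is case (i) of Theorem \ref{thm:main}.

\subsection{The Belov Case}\label{sec:belov}

Suppose that $\lambda>q^{c_1}$. By Proposition \ref{prop:rho}, we have $N_\rho<0$ and $j=\lambda-1\ge q^{c_1}$. Put $f=f_\rho$. In this subsection, an \textit{entry} means an entry of $\cH$ of size greater than $\rho$; all of these have size at least $q^j$. Proposition \ref{prop:rho} and Lemma \ref{lem:count}(1) give
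\[
\rho,\ \|f\|_1,\ n(q^{2j})\le j^{O(1)},\qquad\omega(\rho)\le j^{O(1)}q^{-j},\qquad\omega(q^{2j})\le j^{O(1)}q^{-2j}.
\]
The exponents may depend on $c_0$ but not on $c_1$, so we may assume that $j$ is large compared with them.

Write $N_\rho=-qd_0$, where $d_0$ is a positive integer. We have $N=(q^j+N_\rho)+N'$, where $N'$ is the sum of the sizes of the entries minus $q^j$. Lemma \ref{lem:orbit} gives $s_q(N')\le b(\rho)-1$. Hence
\begin{equation}\label{eq:budget}
f(0)\le s^*:=s_q(q^j+N_\rho)-1\le(q-1)(j-1)-1 .
\end{equation}

\begin{lemma}\label{lem:quot}
Let $U$ be an entry that is a subspace. Let $Z$ be a subspace with $\dim Z\le j$, such that $e=\dim U-\dim(U\cap Z)$ satisfies $j/3-1\le e<j/3$. Then $f(Z)\ge s^*-(q-1)(j-e)$.
\end{lemma}

\begin{proof}
We have $\dim(U+Z)-\dim U<j/3$. By \eqref{eq:meet}, every other entry meets $U+Z$ in at most $2\rho q^{j/3}$ elements. Let $Y\supseteq Z$ be the kernel of a uniformly random linear projection of $V/Z$ onto $(U+Z)/Z$.

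A vector outside $Z$ lies in $Y$ with probability at most $q^{-e}$. Each nonzero functional on $(U+Z)/Z$ pulls back to a uniform element of a coset of $(U+Z)^\perp$ that is disjoint from $U^\perp$. The sum of $\|f\|_1q^{-e}$ and $q^e\cdot2\rho q^{j/3}\omega(\rho)$ is less than $1$. So we can choose $Y$ such that $f(Y)=f(Z)$ and $\hat f\ge0$ on $Y^\perp\setminus\{0\}$.

The function $v+Y\mapsto1+f(v+Y)$ on the $e$-dimensional space $V/Y$ has sum $q^e+N_\rho>0$, so its Fourier transform is nonnegative. By Lemma \ref{lem:gries},
\[
1+f(Z)\ge s_q(q^e+N_\rho)=s_q(q^j+N_\rho)-(q-1)(j-e).\qedhere
\]
\end{proof}

A \textit{chain} is a sequence of subspaces $Z_0=0$, $Z_{i+1}=Z_i+\langle v_i\rangle$, where $v_i\notin Z_i$ and $f(v_i+Z_i)<0$. It \textit{ends} at the first $Z_a$ for which some entry has fewer than $q^{j/3}$ elements in its image in $V/Z_a$. Note that
\begin{equation}\label{eq:step}
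f(Z_{i+1})=f(Z_i)+(q-1)f(v_i+Z_i)\le f(Z_i)-(q-1).
\end{equation}

\begin{lemma}\label{lem:chain}
We have $f(0)=s^*$. Every chain can be continued until it ends, and $f(v_i+Z_i)=-1$ at each step. Its last term lies in an entry $U$ that is a subspace of dimension $j$ and satisfies $f(V\setminus U)\ge0$.
\end{lemma}

\begin{proof}
Suppose that $i\le j-1$ and that the chain has not ended at $Z_i$. The sets $H^\perp$ have total density in $Z_i^\perp$ at most $n(q^{2j})q^{-j/3}+q^j\omega(q^{2j})<1/\rho$. By \eqref{eq:signs}, $f(Z_i)\ge0$. Hence $i\le j-2$ by \eqref{eq:budget} and \eqref{eq:step}. Since $f(V)<0$, the chain can be continued. So it ends at some $Z=Z_a$ with $a\le j-1$.

Let $U$ be an entry with fewer than $q^{j/3}$ elements in its image. Then $|U\cap Z|>q^{2j/3}$, and the same holds for each $\alpha U$ with $\alpha\ne0$. Therefore $|U\cap\alpha U|>q^{j/3}>2\rho$, and $U$ is a subspace by \eqref{eq:meet}. The dimension $e$ of its image satisfies $j/3-1\le e<j/3$. By Lemma \ref{lem:quot},
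\[
s^*-(q-1)(j-e)\le f(Z)\le f(0)-(q-1)a\le s^*-(q-1)a .
\]
On the other hand, $a\ge\dim U-e\ge j-e$. So equality holds throughout. This gives $f(0)=s^*$, $\dim U=j$, $Z\subseteq U$, and equality in every step \eqref{eq:step}.

For $v\notin U$, Lemma \ref{lem:quot} also applies to $Z+\langle v\rangle$, with the same $e$. It gives $f(v+Z)\ge0$. Summing over these cosets, we obtain $f(V\setminus U)\ge0$.
\end{proof}

Call an entry $U$ \textit{deficient} if it arises from a chain as in Lemma \ref{lem:chain}. There is at least one. There are at most $q$, since otherwise a carry would give $s_q(N')<b(\rho)-1$, and then $f(0)<s^*$. Every point where $f$ is negative starts a chain. So $f=-1$ at that point, and the point lies in a deficient subspace.

Let $U$ be deficient. We have $f\le F-\one_U\le0$ on $U\setminus\{0\}$. Let $K_U$ be the set of points of $U$ where $f=-1$. For $0\ne w\in U^*$, the other sets $H^\perp$ have density at most $2\rho\,\omega(\rho)<1/\rho$ among the extensions of $w$. So the Fourier transform of $f|_U$, being an integer, is nonnegative at $w$. By \eqref{eq:fourier}, $K_U$ defines a code of dimension $j$ whose minimum distance $d_U$ satisfies
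\begin{equation}\label{eq:dU}
qd_U\ge-f(U)=qd_0+f(V\setminus U)>0 .
\end{equation}
Moreover, $(q-1)|K_U|=f(0)-f(U)\le(q-1)j+qd_U$.

\begin{lemma}\label{lem:two}
We have $d_U\le2$, and hence $|K_U|\le j+4$.
\end{lemma}

\begin{proof}
Suppose that $d_U\ge3$. Let $a\ge0$ be least such that $d'=\lceil d_U/q^a\rceil\le\sqrt j$. Since $d_U\le j^{O(1)}$, we have $a=O(\log j)$. Either $a=0$ or $d'>\sqrt j/q$, so $d'\ge3$ and $a\le d'$. Taking $a$ residual codes, we obtain
\[
n_q(j-a,d')\le|K_U|-\sum_{i<a}\frac{d_U}{q^i}\le j+\frac{q}{q-1}\cdot\frac{d_U}{q^a}\le j+2d'.
\]
Thus there is a code of length at least $j-a$ and redundancy at most $3d'$ that corrects $\tau=\lfloor(d'-1)/2\rfloor\ge d'/4$ errors. The sphere-packing bound gives $q^{3d'}\ge((j-a)/\tau)^\tau\ge j^{d'/8}$. So $j\le q^{24}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:unique}
There is only one deficient subspace.
\end{lemma}

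\begin{proof}
Suppose that $U\ne U'$ are deficient. As $K_U$ spans $U$ and has at most $j+4$ points, a subspace of dimension $i$ contains at most $i+4$ of them. By \eqref{eq:meet}, at least $j/2$ points $\langle v\rangle\in K_U$ therefore lie in no other deficient subspace. Also, $K_{U'}$ contains at least $j/2$ points $\langle v'\rangle$ that are linearly independent modulo $U$.

For such a pair we have $f(v'+\langle v\rangle)\ge0$. Otherwise a chain starting with $v,v'$ would lie in a deficient subspace, which must be $U$, although $v'\notin U$. So $f(v'+\alpha v)>0$ for some $\alpha\ne0$. Different pairs give different points $\langle v'+\alpha v\rangle$, so $f$ is positive on at least $j^2/4$ points. But $f(V)<0\le f(0)$, so $f$ has fewer positive points than negative points, and the latter number at most $q(j+4)$. This is a contradiction.
\end{proof}

Let $U$ be the deficient subspace. Outside $U$, the function $f$ is the indicator of a set of $r$ points. By \eqref{eq:dU} and Lemma \ref{lem:two},
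\[
d_0+\frac{(q-1)r}{q}\le d_U\le2 .
\]
So $d_0\le2$ and $f(0)=s^*=(q-1)(j-1)-d_0$. From $f(V)=-qd_0$ we get $|K_U|=j-1+d_0+r$. There are three possibilities.

\medskip
\noindent\textbf{Case 1.} $r=0$. Then $K_U$ is a basis if $d_0=1$, and a frame if $d_0=2$.

\medskip
\noindent\textbf{Case 2.} $r=1$. Then $d_0=1$ and $d_U=2$, so $K_U$ is a frame.

\medskip
\noindent\textbf{Case 3.} $q=r=2$ and $d_0=1$. We show that this cannot happen. The set $K_U$ defines a $[j+2,j,2]_2$ code. Three columns of its parity-check matrix are equal, so there are three functionals of weight $2$ on $U$ with sum zero. Let $v_1,v_2$ be the two points outside $U$. If $v_1+v_2\in U$, one of the three functionals vanishes at $v_1+v_2$, and we call it $w$. Otherwise let $w$ be any of them. At least a quarter of the extensions $u$ of $w$ satisfy $u(v_1)=u(v_2)=1$, and for these $\hat f(u)=-2$ by \eqref{eq:fourier}. This contradicts \eqref{eq:signs}, because the sets $H^\perp$ have density less than $1/\rho$ among the extensions of $w$.

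\medskip
In Cases 1 and 2, $F_0=\one_U+f$ is the function of a Belov set. It is a Griesmer function, since $F_0(0)=s_q(q^j+N_\rho)$ and $\hat F_0\ge0$ by \eqref{eq:fourier}. So \eqref{eq:goal} holds with $\cH'$ the list of entries other than $U$. This is case (ii), and Theorem \ref{thm:main} is proved. \qed

\section{Highly Divisible Codes and Existence}\label{sec:div}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Take $c\ge5c_2+6$, so that $q^{c+1}|N$. If $N_\rho<0$, then $N\equiv N_\rho\pmod{q^j}$, and so $q^{\min\{j,c+1\}}$ divides $N_\rho$. This excludes the case of Section \ref{sec:belov}, where $N_\rho\in\{-q,-2q\}$. In the case of Section \ref{sec:bounded} we have $|N_\rho|\le\rho\le q^{c_2}$ if $N_\rho<0$, and then $j\le c_2$. Whatever the sign of $N_\rho$, it follows that $\lambda\le c_2+1$.

Put $T=q^{3\lambda}$. By Lemma \ref{lem:count}, $0\le N_T<q^{5\lambda}$ and $f_T(0)\ge0$. With Lemma \ref{lem:orbit}, this gives
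\[
s_q(N-N_T)\le b(T)=s_q(N)-f_T(0)\le s_q(N).
\]
If $N_T>0$, then
\[
s_q(N-N_T)=s_q(N-q^{c+1})+s_q(q^{c+1}-N_T)\ge s_q(N)-1+(q-1)(c+1-5\lambda)>s_q(N),
\]
a contradiction. So $N_T=0$, and $f_T(0)=0$ by \eqref{eq:upper}. Now $\hat f_T$ has mean zero, so $\E|\hat f_T|\le2T^{-1/4}<1$ by Lemma \ref{lem:count}(2). By Fourier inversion, the integer-valued function $f_T$ is zero. Hence \eqref{eq:goal} holds with $F_0=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exist}]
Over a prime field, linear sets are subspaces, and a subspace of vector dimension $i$ has $\delta=p^{i-1}$. By Theorem \ref{thm:div}, the minihyper of a code as in the first part is a disjoint union of subspaces of dimensions $k_1,\ldots,k_h$. The first part now follows from the existence criterion for such unions in Section \ref{sec:prelim}.

The same criterion gives a Griesmer code for every $\delta<q^{\lfloor k/2\rfloor}$, which is the lower bound in the second part. For the upper bound, Theorem \ref{thm:boolean} gives a decomposition \eqref{eq:dec} with $\rho,|\cH|\le(qk)^{O(1)}$. By \eqref{eq:meet}, two entries satisfy $|H||H'|\le2\rho q^k$. So all entries but the largest have size at most $(qk)^{O(1)}q^{k/2}$. Thus $N=q^k-qd$ is within $(qk)^{O(1)}q^{k/2}$ of a power of $p$ not exceeding $q^k$, and there are at most $qk$ such powers.
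\end{proof}

\section{Summary and Discussions}

\subsection{Summary}

For each $q$, the Griesmer codes with $d\le q^{k-1}$ are built by carry-free unions from scattered linear sets, Belov sets and finitely many exceptional sets. At most one Belov set or exceptional set is needed, and none is needed when $q^c|d$. The subgroups behind the linear sets are found as large quasi-cliques in a Cayley graph with a least eigenvalue of small absolute value. Equality in the Griesmer bound then turns this approximate description into an exact one.

\subsection{Discussions}

Our results leave three matters open. First, we have not computed the exceptional list for any $q>2$. For $q=2$, it can be read off from Theorem \ref{thm:hell}. In general the list has to account for Reed--Solomon codes, whose minihypers fill almost all of a space of dimension up to about $q$, and for the Griesmer codes of all plane arcs. An explicit answer for all $q$ is therefore unlikely, but small fields may be within reach.

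\begin{problem}
Determine the exceptional minihypers for $q=3$ and $q=4$.
\end{problem}

Second, the constant $c$ given by our proof is large. Ovoids, for which $d=q^2-q$, show that the exponent in Theorem \ref{thm:div} cannot be $1$.

\begin{problem}
Find the least $c$ for which Theorem \ref{thm:div} holds.
\end{problem}

Third, we have not treated the range $d>q^{k-1}$. There the function $F$ can take values up to $\lceil d/q^{k-1}\rceil$, so Theorem \ref{thm:boolean} does not apply, and cones over exceptional sets occur.

\begin{problem}
Describe the Griesmer functions whose values off the origin are bounded by a given integer.
\end{problem}

\end{document}
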